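# A short proof that trivial 2-knots can be hard to untie

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lishak and Nabutovsky proved that untying a trivial 2-knot can force its complexity to grow faster than any tower of exponentials of fixed height. We give a short proof of their smooth theorem and of both PL versions. Our knots are shears of one sphere inside one fixed 4-manifold, and the lower bound comes from a computation with shift operators. The height of the tower we obtain is logarithmic in the complexity of the knot.

## 1. Introduction

The *reach* of a smooth 2-knot $K$ in $\mathbb R^4$ or in the round $S^4$ is the injectivity radius of its normal exponential map. Its *crumpledness* is
$$\operatorname{cr}(K)=\sqrt{\operatorname{Area}K}\,/\operatorname{reach}K.$$
An isotopy of smooth knots will mean any $C^1$-continuous path of smooth embeddings.

In the PL setting $S^4=\partial\Delta^5$. The *size* of a PL map (in particular, of a knot) is the least number of top-dimensional simplices in a subdivision of its domain on whose simplices it is linear.

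Put $T_0=1$ and $T_{n+1}=2^{T_n}$, and let $\exp_k$ be the $k$-th iterate of $x\mapsto2^x$. The letter $C$ denotes constants independent of $n$, which may change from line to line.

**Theorem.** *For all sufficiently large $n$ the following hold.*

**(a)** *In $\mathbb R^4$, and in the round $S^4$, there is a trivial smooth 2-knot $K_n$ with $2^{n/2}/C\le\operatorname{cr}(K_n)\le C\,32^n$ such that every isotopy from $K_n$ to a round sphere passes through a knot of crumpledness greater than $T_{n-4}$.*

**(b)** *There is a trivial PL 2-knot $K_n\subset S^4$, lying in one facet and hence in $\mathbb R^4$, with $2^n/C\le\operatorname{size}(K_n)\le C\,2^n$ and the following property. Let $K_n=L_0,L_1,\dots,L_k$ be PL knots ending with the standard one, and let $\phi_j$ be PL homeomorphisms of $S^4$ with $\phi_j(L_j)=L_{j+1}$. Then some $L_j$ or some $\phi_j$ has size greater than $T_{n-4}$.*

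For fixed $k$ and large $n$ we have $T_{n-4}>\exp_k(C\,32^n)$. So (a) implies the main theorem of Lishak and Nabutovsky [LN, Theorem 1.1]. Their PL Theorems 1.4 and 1.5 are deduced from (b) in §6.

### Previous work

Classical unknots can be untied with at most a quadratic increase in crossing number (Dynnikov [D]). For knots of dimension at least 3 there is no computable bound on the increase in complexity (Nabutovsky and Weinberger [NW]). For 2-knots, [LN] contains the strongest result and the only proof that I know of.

That proof builds a new Riemannian 4-sphere for each $n$. It carries the knot to the round sphere through many handle slides, controlled by Gromov–Hausdorff compactness, an effective Gromov–Shikata theorem and Karcher smoothing. It then compares filling functions of open and compact knot complements. Its algebra uses asphericity and van Kampen diagrams. Its PL part uses effective versions of Pachner's theorem and of uniqueness of regular neighbourhoods.

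### What is new

The present proof needs none of those tools, for three reasons.

1. **The ambient manifold does not depend on $n$.** We do two surgeries once, so no handle move has to be estimated. The index $n$ enters only through an explicit shear.
2. **The algebraic lower bound is a norm estimate** in one approximate unitary representation.
3. **We follow a single loop and a single disc** along the untying, using radial retractions.

We also obtain a quantitative improvement. In [LN] the complexity of the $n$-th knot is bounded only by a tower of unspecified fixed height in $n$. Here it is exponential in $n$, so our unknots of complexity $x$ require a tower of height at least a constant times $\log x$.

### Borrowed ideas

The strategy of playing a hard presentation against a count of shapes of bounded complexity is that of Nabutovsky [N] and [LN]. The form of the relator $q$ below is from [LN]. The relator $r$ and the words $w_k$ are those of the Baumslag–Gersten group [Ge], which Bridson [B] and Lishak [L] used to build hard balanced presentations. Realizing relators by surgery is classical. The use of approximate representations is a discrete form of the familiar principle that holonomy is at most curvature times area, as in Gromov's K-area [Gr].

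## 2. Standard facts

Besides the spectral theorem and the area formula for Lipschitz maps, we use the following.

**(F1)** In both categories, homotopic embedded circles in a 4-manifold without boundary are ambient isotopic. A 2-knot that bounds a smooth, or locally flat PL, 3-ball is trivial. (For the PL case see [RS].)

**(F2)** A smooth knot $K$ has reach at least $\rho$ if and only if it misses every open ball of radius $\rho$ tangent to it. In $\mathbb R^4$, the nearest-point projection to $K$ is then 2-Lipschitz on the closed $\rho/2$-neighbourhood of $K$ [F, 4.8 and 4.18].

**(F3)** If $\operatorname{reach}K\ge\rho$, then $\operatorname{diam}K\le C\operatorname{Area}(K)/\rho$. Indeed, the principal curvatures are at most $1/\rho$, so each $\rho$-ball centred on $K$ contains area at least $\rho^2/C$. Since $K$ is connected, there are at least $\operatorname{diam}(K)/2\rho$ disjoint such balls.

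**(F4)** Let $Y$ be a fixed finite simplicial complex with $\pi_1Y=\mathbb Z$. A null-homotopic edge loop of length $\Lambda$ bounds a singular disc with at most $C(\Lambda+1)$ triangles. To see this, rewrite each edge as a power of the generator, at bounded cost, and cancel. By simplicial approximation, the same linear bound holds for Lipschitz loops and the areas of Lipschitz discs in a fixed compact Riemannian manifold with boundary and with $\pi_1=\mathbb Z$.

Discs may be singular, and area is counted with multiplicity.

## 3. A hard presentation of $\mathbb Z$

Work in the free group $F(a,s,t)$, with $[g,g']=gg'g^{-1}g'^{-1}$. Put $b=sas^{-1}$ and
$$w_0=a,\qquad w_{k+1}=(sw_ks^{-1})\,a\,(sw_ks^{-1})^{-1}.$$
Fix $n\ge4$, write $T=T_n$, and define
$$v=[w_{n+1},a],\qquad r=bab^{-1}a^{-2},\qquad q=(vs)^{-1}\,tvt^{-1}.$$
As written, $v$ has $\ell=24\cdot2^n-8$ letters.

The word $w_k$ turns into $a^{T_k}$ after at most $T_k^2$ applications of the relation $bab^{-1}=a^2$. Indeed, by induction $2T_k^2$ applications turn $w_{k+1}$ into $b^{T_k}ab^{-T_k}$. Fewer than $T_{k+1}$ further applications give $a^{T_{k+1}}$, and $2T_k^2+T_{k+1}\le T_{k+1}^2$. In particular,
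$$v\ \text{ turns into }\ [b^Tab^{-T},a]\ \text{ after at most }4T^2\text{ applications,}\tag{1}$$
and $v=1$ modulo $r$. Modulo both $r$ and $q$ we therefore get $s=1$, and then $a=1$.

**Lemma 1.** *If $a$ is a product of $m$ conjugates of $r^{\pm1}$ and $q^{\pm1}$ in $F(a,s,t)$, then $m\ge T_n$.*

*Proof.* Put $\varepsilon=2\pi\,2^{-T}$. Call a unitary operator on a separable Hilbert space *full* if its spectrum is the whole unit circle. We use an easy case of the Weyl–von Neumann theorem:

$(*)$ If $X$ and $Y$ are full, there is a unitary $U$ with $\|UXU^{-1}-Y\|\le\varepsilon$.

To prove it, cut the circle into finitely many half-open arcs of length at most $\varepsilon$. The corresponding spectral subspaces are all infinite-dimensional. Let $U$ carry those of $X$ onto those of $Y$.

On $\ell^2(\mathbb Z)$ let $Q$ be the shift and $P$ the reflection $e_j\mapsto e_{-j}$. Then $P^2=1$ and $[Q,P]=Q^2$. Define real powers of $P$ and $Q$ using logarithms of norm at most $\pi$, and set
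$$A_j=P^{2^j}\quad(j\le0),\qquad A_j=Q^{2^{j-T}}\quad(j\ge1).$$
Then $A_{j+1}=A_j^2$ for $j\ne0$, and $\|A_1-A_0^2\|=\|Q^{2^{1-T}}-1\|\le\varepsilon$.

On $\bigoplus_{j\in\mathbb Z}\ell^2(\mathbb Z)$ define $(A\xi)_j=A_j\xi_j$ and $(B\xi)_j=\xi_{j+1}$. The operator $BAB^{-1}$ has diagonal blocks $A_{j+1}$, so
$$\|BAB^{-1}-A^2\|\le\varepsilon.$$
The shift $B$ is full. So is $A$, which has the block $A_T=Q$. So is $V=[B^TAB^{-T},A]$, which has the block $[A_T,A_0]=Q^2$.

By $(*)$ there is a unitary $S$ with $\|SAS^{-1}-B\|\le\varepsilon$. Replace $(A,B,S)$ by the direct sum of the triples $(A,B,\zeta S)$ over all roots of unity $\zeta$. This preserves the two inequalities and the fullness of $A$ and $V$, and it makes $VS$ full. By $(*)$ there is a unitary $U$ with $\|UVU^{-1}-VS\|\le\varepsilon$.

Let $\varphi$ be the representation of $F(a,s,t)$ sending $a,s,t$ to $A,S,U$. Since $\|\varphi(b)-B\|\le\varepsilon$, we have $\|\varphi(r)-1\|\le3\varepsilon$. By (1),
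$$\|\varphi(v)-V\|\le4T^2\cdot3\varepsilon+4T\varepsilon\le16T^2\varepsilon.$$
Hence $\|\varphi(q)-1\|=\|U\varphi(v)U^{-1}-\varphi(v)S\|\le33T^2\varepsilon$.

The function $g\mapsto\|\varphi(g)-1\|$ is subadditive and invariant under conjugation and inversion. Therefore $2=\|A-1\|\le33mT^2\varepsilon$. This gives $m\ge2^T/(33\pi T^2)\ge T$, because $T\ge65536$. ∎

## 4. The knots

This section applies in both the smooth and the PL category.

### Shearing a ball

Let $\Sigma=\mathbb R^2\setminus\{(\pm10,0)\}$. Fix standard generating loops $a,s$ of $\pi_1(\Sigma,0)$, one around each puncture, staying at distance at least 5 from the punctures. Take them smooth and stationary near their ends, or polygonal in the PL case.

Let $M=(S^1\times S^3)\,\#\,(S^1\times S^3)$. Identify $\Sigma\times\mathbb R\times\mathbb R$, with coordinates $(z,h,y)$, with an open regular neighbourhood of a wedge of circles in $M$, so that $a$ and $s$ correspond to the two $S^1$ factors. Take $(0,0,1)$ as base point, and place the loops $a,s$ in the plane $h=0$, $y=1$.

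Let $p:\mathbb R\to\Sigma$ vanish outside $[-1,1]$ and spell the word $v$ on $[-1,1]$, spending time $2/\ell$ on each letter. Let $\beta$ be the ball of radius 2 about the origin of $(z,h)$-space, or the cube $[-2,2]^3$ in the PL case. Define
$$\sigma(z,h)=(z+p(h),\,h),\qquad\beta_n=\sigma(\beta)\times\{0\},\qquad K_n=\partial\beta_n\subset M.$$
If $\Sigma_0$ is the closed 3-neighbourhood of the two loops in $\Sigma$, then every $K_n$ lies in the fixed compact set
$$E=\bigl(\partial\beta\cup(\Sigma_0\times[-1,1])\bigr)\times\{0\}.$$

Let $m_\pm$ be the boundary of the rectangle $\{z=0,\ 3/2\le\pm h\le5/2,\ |y|\le1\}$, joined to the base point along the line $z=0$, $y=1$. Orient both loops to cross $\beta_n$ in the direction of decreasing $y$. These meridians miss $E$ and do not depend on $n$.

Since $K_n$ bounds the ball $\beta_n$, van Kampen's theorem gives
$$\pi_1(M\setminus K_n)=F(a,s,t),\qquad t=m_-.$$
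Now let $\xi$ run along an arc in $\partial\beta$ from $(0,-2)$ to $(0,2)$. The boundary of $\sigma([\tfrac34\xi,\tfrac54\xi])\times[-1,1]$ slides from $m_-$ to $m_+$ without meeting $K_n$. Its top side follows $p$ in the level $y=1$, and so traces out $v$. Hence
$$m_+=v^{-1}tv.\tag{2}$$

### Two fixed surgeries

Perturb the three loops
$$a,\qquad r,\qquad s^{-1}m_+m_-^{-1}$$
to disjoint embedded circles $\gamma,c_1,c_2$ in $M\setminus E$. Choose disjoint tubular neighbourhoods of $c_1$ and $c_2$ missing $E\cup\gamma$, the first contained in $\{y>0\}$. None of this depends on $n$. Yet by (2), in $M\setminus K_n$ the circles $\gamma,c_1,c_2$ represent the conjugacy classes of $a,r,q$.

Do surgery on $c_1$ and $c_2$, replacing their neighbourhoods by copies $W_1,W_2$ of $D^2\times S^2$. With suitable framings the result is $S^4$. Indeed, $c_2$ is homotopic in $M$ to $s^{-1}$. By (F1) it is isotopic to the $S^1$ factor of one summand, and surgery with the product framing removes that summand. In the remaining $S^1\times S^3$, the circle $c_1$ represents $r|_{s=1}=a^{-1}$, and the same argument applies.

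Fix once and for all an identification of the result with the standard $S^4$. In the PL case, choose it so that $E$ lies in one facet. In the smooth case, choose a point $\infty\notin E\cup\gamma$, and use stereographic projection from $\infty$ to regard $K_n$ and $\gamma$ also as subsets of $\mathbb R^4$.

**Lemma 2.** *The knot $K_n$ is trivial, and $\gamma$ is null-homotopic in its complement.*

*Proof.* Let $M_1$ be the result of surgery on $c_1$ alone. It contains $\beta_n$, and $\pi_1(M_1\setminus K_n)=\langle a,s,t\mid r\rangle$. In this group $v=1$, so $q=s^{-1}$. By (F1), $c_2$ is ambient isotopic in $M_1\setminus K_n$ to a circle in $\{y>0\}$, which misses $\beta_n$.

Running this isotopy backwards carries $\beta_n$ to a ball that is bounded by $K_n$ and misses $c_2$. Push this ball out of the tubular neighbourhood of $c_2$. It then survives the second surgery, and it can also be moved off $\infty$. So $K_n$ is trivial.

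Finally, $a=1$ in $\pi_1(S^4\setminus K_n)=\langle a,s,t\mid r,q\rangle$, and removing $\infty$ does not change this group. ∎

**Lemma 3.** *Every Lipschitz disc $f$ bounded by $\gamma$ in the complement of $K_n$ has area at least $T_n/C$.*

*Proof.* Inverse stereographic projection is Lipschitz, so it suffices to work in $S^4$. The projections $\pi_i:W_i\to D^2$ are fixed Lipschitz maps. By the area formula there is an interior point $z_i\in D^2$ with at most $C\operatorname{Area}(f)$ preimages under $\pi_i\circ f$, at each of which $\pi_i\circ f$ has an invertible derivative.

Remove small discs around these preimages, and push the rest of $f$ radially away from $\{z_i\}\times S^2$ and out of the interior of $W_i$. We get a disc with at most $C\operatorname{Area}(f)$ holes in $M\setminus K_n$. Its outer boundary is $\gamma$, and each inner boundary is homotopic to $c_1^{\pm1}$ or $c_2^{\pm1}$. So $a$ is a product of at most $C\operatorname{Area}(f)$ conjugates of $r^{\pm1}$ and $q^{\pm1}$. Apply Lemma 1. ∎

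**Lemma 4.** *We have $\ell/C\le\operatorname{Area}K_n\le C\ell^2$. In the smooth case $\sqrt\ell/C\le\operatorname{cr}(K_n)\le C\ell^5$, both in $\mathbb R^4$ and in $S^4$. In the PL case $\ell/C\le\operatorname{size}(K_n)\le C\ell$.*

*Proof.* The knot is parametrized by $g=\Psi\circ\sigma|_{\partial\beta}$, where $\Psi$ is a fixed embedding of a neighbourhood of $E$ and so is bi-Lipschitz on $E$. The maps $\sigma^{\pm1}$ are $C\ell$-Lipschitz, which gives the upper bound on area. During each letter of $v$, the slice $h=\text{const}$ of $\sigma(\beta)$ moves from covering the unit $z$-disc to missing it. So $\sigma(\partial\beta)$ projects onto that disc at least $\ell$ times, which gives the lower bound.

The reach of $K_n$ is bounded above, and so is the area of a flat triangle in $\partial\Delta^5$. The other two lower bounds follow.

In the PL case, $\sigma$ is linear on each of at most $C\ell$ parallel slabs and $\Psi$ is fixed. Hence $\operatorname{size}(K_n)\le C\ell$.

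In the smooth case, work first in $\mathbb R^4$. The second derivative of $g$ along great circles is at most $C\ell^2$. For $\xi,\xi'\in\partial\beta$ and a unit normal $\nu$ at $g(\xi)$, Taylor's formula gives
$$\langle g(\xi')-g(\xi),\nu\rangle\le C\ell^2|\xi'-\xi|^2\le C\ell^4|g(\xi')-g(\xi)|^2.$$
This says that tangent balls of radius $1/(2C\ell^4)$ miss $K_n$. Inverse stereographic projection takes balls to balls and is bi-Lipschitz on bounded sets, so the same holds in $S^4$ with another constant. By (F2), $\operatorname{cr}(K_n)\le C\ell^5$ in both spaces. ∎

It remains to show that an easy untying would give a disc contradicting Lemma 3.

## 5. Proof of (a)

### In $\mathbb R^4$

We prove the stronger bound $T_{n-3}$. Put $x=T_{n-3}$, so that $T_n=\exp_3(x)$. Suppose that an isotopy $L_\tau$ from $K_n$ to a round sphere has $\operatorname{cr}(L_\tau)\le x$ throughout.

**Normalization.** Translate and rescale $L_\tau$, continuously in $\tau$, so that it passes through $0$ and has area $x^2$. Then extend the isotopy by shrinking the last sphere towards $0$ until its radius is 1. All the knots now have reach at least 1. By (F3) they lie in the ball $B(0,Cx^2)$.

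Let $\gamma_0$ be the image of $\gamma$ under the similarity applied to $K_n$. By Lemma 4, the scale factor $x/\sqrt{\operatorname{Area}K_n}$ is at most $Cx$ and tends to infinity with $n$. Since $\gamma$ misses $E$, for large $n$ the loop $\gamma_0$ is at distance at least $1/2$ from $L_0$. It has length at most $Cx$ and lies in $B(0,Cx)$.

**A short chain.** By continuity there is a finite sequence $J_0,\dots,J_N$ of knots of the isotopy, from the first to the last, whose consecutive terms are at Hausdorff distance at most $1/4$. Take a shortest such sequence.

Tile space by cubes of diameter $1/4$. At most $Cx^8$ of them meet $B(0,Cx^2)$. Two knots that meet the same set of cubes are at Hausdorff distance at most $1/4$, so by minimality each set of cubes occurs at most twice. Hence
$$N\le2^{Cx^8}.$$

Let $d_i$ be the distance to $J_i$, and put $X_i=\{d_i\ge1/2\}$ and $Y_i=\{d_i\ge1/4\}$. Let $R_i:\mathbb R^4\setminus J_i\to X_i$ be the radial retraction. Outside $X_i$ it is given by
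$$R_i(u)=\bar u+\frac{u-\bar u}{2d_i(u)},$$
where $\bar u$ is the point of $J_i$ nearest to $u$. On $Y_i$ it moves points by at most $1/4$, and it is $C$-Lipschitz by (F2). Note that $X_i\subset Y_{i\pm1}$.

**Push the loop forward.** Put $\gamma_{i+1}=R_{i+1}\circ\gamma_i$. By Lemma 2 and the retraction $R_0$, the loop $\gamma_0$ is null-homotopic in $X_0$. By induction $\gamma_i$ is null-homotopic in $X_i$. With $\Lambda=C^{N+1}x$, every $\gamma_i$ has length at most $\Lambda$ and lies in $B(0,\Lambda)$.

**Fill it.** The knot $J_N$ is a unit sphere through $0$. Retracting $\gamma_N$ radially into $\bar B(0,3)$ sweeps out area at most $C\Lambda^2$ in $X_N$. Up to isometry, $X_N\cap\bar B(0,3)$ is a fixed compact manifold with fundamental group $\mathbb Z$. By (F4), $\gamma_N$ bounds a Lipschitz disc $f_N$ in $X_N$ of area at most $C\Lambda^2$.

**Pull the disc back.** Suppose that $\gamma_{i+1}$ bounds a disc $f_{i+1}$ in $X_{i+1}\subset Y_i$. The straight-line homotopy from $\gamma_i$ to $\gamma_{i+1}$ stays within $1/4$ of $\gamma_i$. It therefore lies in $Y_i$ and has area at most $\Lambda$. Attach it to $f_{i+1}$ and apply $R_i$. This gives a disc $f_i$ in $X_i$, bounded by $\gamma_i$, with
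$$\operatorname{Area}f_i\le C(\operatorname{Area}f_{i+1}+\Lambda).$$

Thus $\operatorname{Area}f_0\le C^{N+1}\Lambda^2\le\exp_2(Cx^8)$, and undoing the similarity only decreases this area. But Lemma 3 requires area at least $\exp_3(x)/C$. For large $n$ this is a contradiction. ∎

### In $S^4$

Put $x=T_{n-4}$, and suppose that an isotopy $L_\tau$ in $S^4$ from $K_n$ to a round sphere has $\operatorname{cr}(L_\tau)\le x$. Put $\rho_\tau=\sqrt{\operatorname{Area}L_\tau}/x$, so that $\rho_\tau\le\operatorname{reach}L_\tau$.

Let $o_\tau$ be the endpoint of a continuously varying normal to $L_\tau$ of length $\rho_\tau/2$. The set of points at distance at least $\rho_0/2$ from $K_n$ is connected, being a retract of $S^4\setminus K_n$. It contains $\infty$ for large $n$, because $\rho_0\to0$. Precede the isotopy by a pause during which the point $o$ travels in this set from $\infty$ to $o_0$. Then apply a path of rotations, starting at the identity, that keeps this point at $\infty$. We may therefore assume that
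$$\operatorname{dist}(\infty,L_\tau)\ge\rho_\tau/2\quad\text{for all }\tau.$$

Now project stereographically. At distance $d$ from $\infty$, the conformal factor is comparable to $d^{-2}$. On the $\rho_\tau/4$-neighbourhood of $L_\tau$ we have $d\ge\rho_\tau/4$, and by (F3) $d$ varies by at most $Cx^2\rho_\tau$. So on this neighbourhood the factor lies between some $\lambda_\tau$ and $Cx^4\lambda_\tau$.

Tangent balls of radius $\rho_\tau/8$ project to tangent balls of radius at least $\lambda_\tau\rho_\tau/8$, and these miss the projected knot. The square root of its area is at most $Cx^4\lambda_\tau\cdot x\rho_\tau$. By (F2), the projected isotopy unties $K_n$ in $\mathbb R^4$ with crumpledness at most $Cx^5\le T_{n-3}$. We have just shown that this is impossible. ∎

## 6. Proof of (b), and the PL theorems of [LN]

For PL maps $f$ and $\phi$ with domains of dimension at most 4,
$$\operatorname{size}(\phi\circ f)\le C\operatorname{size}(\phi)\operatorname{size}(f).\tag{3}$$
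Indeed, let $\delta$ and $\delta'$ run over the simplices on which $f$ and $\phi$ are linear. The convex cells $\delta\cap f^{-1}(\delta')$ have boundedly many faces, and $\phi\circ f$ is linear on their barycentric subdivision. Note also that a PL homeomorphism and its inverse have the same size.

Put $x=T_{n-3}$, and suppose that all $L_j$ and $\phi_j$ have size at most $x$. We repeat the argument of §5.

**A short chain.** The triangles of $L_j$ are cut out by at most $Cx$ hyperplanes of $\mathbb R^5$. Cutting $\partial\Delta^5$ by these hyperplanes and subdividing barycentrically triangulates the pair $(S^4,L_j)$ with at most $x^C$ simplices. There are at most $2^{x^C}$ isomorphism types of such simplicial pairs, and an isomorphism is a homeomorphism of size at most $x^C$. Cutting out repetitions, we get a chain of $N\le2^{x^C}$ homeomorphisms of size at most $x^C$. By (3), their composite $\Phi$ has size at most $\exp_2(x^C)$. It carries $K_n$ to the standard knot $L$.

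**Push, fill and pull back.** By (3) and Lemma 2, $\Phi\circ\gamma$ is a polygon with $\Lambda\le\exp_2(x^C)$ edges, null-homotopic in $S^4\setminus L$.

Fix a triangulation of $S^4$ in which $L$ is a full subcomplex. The simplices missing $L$ form a deformation retract $Y$ of $S^4\setminus L$, so $\pi_1Y=\mathbb Z$. Subdivide the polygon into at most $C\Lambda$ edges, each lying in a simplex $\delta$. Move each vertex of the polygon to a vertex of $Y$ in the smallest simplex containing it. Each set $\delta\setminus L$ is convex, so this gives a homotopy in $S^4\setminus L$ to an edge loop of $Y$, using two triangles per edge. By (F4), $\Phi\circ\gamma$ bounds a disc with at most $C\Lambda$ flat triangles in $S^4\setminus L$.

Apply $\Phi^{-1}$. By (3), $\gamma$ bounds a disc in $S^4\setminus K_n$ with at most $\exp_2(x^C)$ flat triangles, each of bounded area. For large $n$ this contradicts Lemma 3. ∎

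### Deduction of Theorems 1.4 and 1.5 of [LN]

Fix $m$ and $k$. Both theorems assert that there are trivial knots $K$ of arbitrarily large size for which every untying of a certain kind contains a knot of size greater than $\exp_k(\operatorname{size}K)$. Take $K=K_n$, and suppose that some untying contains no such knot. Put $D=\exp_{m+k}(\operatorname{size}K_n)$.

In Theorem 1.5, an untying is a chain as in (b) with $\operatorname{size}\phi_j\le\exp_m(\operatorname{size}L_j)$. All sizes are then at most $D$.

In Theorem 1.4, an untying is a PL isotopy $L_\tau$ that extends, on an interval around each time $\tau$, to an ambient isotopy $H$ of size at most $\exp_m(\operatorname{size}L_\tau)\le D$. By compactness, divide $[0,1]$ into finitely many intervals $[\tau_j,\tau_{j+1}]$, each covered by one such $H$. Each time slice of $H$ has size at most $CD$. By (3), the homeomorphisms $H_{\tau_{j+1}}\circ H_{\tau_j}^{-1}$ give a chain as in (b) with all sizes at most $CD^2$.

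For large $n$ we have $CD^2<T_{n-4}$, so both cases contradict (b). ∎
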